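# Conditioned lattice sums: a Cramér theorem without moments and the exact condition for moderate deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(S_N,T_N)$ be a sum of $N$ i.i.d. pairs $(X,Y)$, with $X$ lattice valued. Gamboa, Klein and Prieur obtained large and moderate deviation principles for $T_N$ given $S_N=k$ under exponential moment and smoothness hypotheses. We show that the large deviation principle needs none of these hypotheses, and we give an exact criterion for triangular arrays. We then find the necessary and sufficient condition for the Gaussian moderate deviation principle. Finally, we compute the non-Gaussian rate function that appears when $X$ has a heavy tail.

## 1. Setting and results

Under $P_n$, let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d. in $\mathbb Z^d\times\mathbb R$. Put $S_m=\sum_{i\le m}X_i$ and $T_m=\sum_{i\le m}Y_i$. Throughout we assume:

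- the law of $(X,Y)$ under $P_n$ converges weakly to a law $P$;
- under $P$, differences of points in the support of $X$ generate $\mathbb Z^d$.

We study $T_N$ given $S_N=k$, where $N=N_n\to\infty$ and $k=k_n\in\mathbb Z^d$. The case $P_n=P$ is called a *fixed law*. A large deviation principle (LDP) with speed $v$ means the usual bounds on $v^{-1}\log$ of the probabilities of all open and all closed sets. Rate functions are lower semicontinuous but need not have compact level sets.

### 1.1 Earlier work

The general results known to me are those of Gamboa, Klein and Prieur [GKP], for $d=1$, $X\ge0$ and $k/N\to x$. Their LDP assumes that $Y$ has all exponential moments, that the joint cumulant generating function is essentially smooth, and that $x$ is interior to the range of means of exponential tilts of $X$. Their moderate deviation principle (MDP) assumes uniformly bounded exponential moments for both coordinates after tilting. The corresponding central limit theorem is in Janson [J].

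Without exponential moments, Klein, Lagnoux and Petit proved upper and lower bounds at speed $\sqrt N$ for stretched exponential $Y$ [KLP1]. They also determined the deviations at polynomial scales in one model, hashing with linear probing [KLP2]. Borovkov and Mogul'skii proved integro-local theorems when the Laplace transform is finite near some point [BM1], and conditional MDPs for paths whose endpoint is localized in a neighbourhood [BM2].

Without conditioning, exact results are known. Cramér's theorem on $\mathbb R$ needs no hypothesis [DZ, Theorem 2.2.3]. The i.i.d. MDP is characterized by a tail condition [L, EL], and Merlevède and Peligrad [MP] give sufficient conditions for arrays. Theorems 1 and 2 give equally exact results under conditioning.

### 1.2 Large deviations

Let $x$ be interior to the convex hull of the $P$-support of $X$. Define
$$\Lambda_n(s,u)=\log E_ne^{s\cdot X+uY}\in(-\infty,\infty],\qquad F_n(u)=\inf_{s\in\mathbb R^d}\{\Lambda_n(s,u)-s\cdot x\},$$
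and define $\Lambda,F$ in the same way from $P$. A star denotes the Legendre transform. With $\Lambda_X=\Lambda(\cdot,0)$, we have $F^*=\Lambda^*(x,\cdot)$ and $F(0)=-\Lambda_X^*(x)$.

**Theorem 1.** *The following are equivalent.*

(i) *$\limsup_nF_n(u)\le F(u)$ for $u=0$ and for every $u$ interior to $\{F<\infty\}$.*

(ii) *For all sequences $N\to\infty$ and $k/N\to x$, we have $N^{-1}\log P_n(S_N=k)\to-\Lambda_X^*(x)$, and $T_N/N$ given $S_N=k$ satisfies the LDP with speed $N$ and rate*
$$I(y)=\Lambda^*(x,y)-\Lambda^*_X(x).$$

*In particular, (ii) holds for every fixed law, with no integrability or smoothness assumption.*

This includes the condensed phase, in which no tilt of $X$ has mean $x$. Condition (i) holds whenever $\Lambda_n\to\Lambda$ pointwise on $\{\Lambda<\infty\}$. The convergence hypothesis for arrays in the arXiv version of [GKP] turns out to be insufficient; see Section 6.

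### 1.3 Moderate deviations

Here we assume

**(A)** $d=1$, $X\ge0$, and $E_n(X^2+Y^2)\to E(X^2+Y^2)<\infty$.

Let $\mu_n=E_nX$ and $\beta_n=\operatorname{Cov}_n(X,Y)/\operatorname{Var}_nX$. The regression residual, which depends on $n$, is
$$W=Y-E_nY-\beta_n(X-\mu_n).$$
Let $\mu,\beta,\sigma^2,\alpha^2$ be the limits of $\mu_n,\beta_n,\operatorname{Var}_nX,\operatorname{Var}_nW$. Note that $\sigma>0$. Fix any scale $b=b_n>0$ with
$$\theta:=b/N\to0,\qquad v:=b^2/N=\theta b=N\theta^2\to\infty .$$
If $\alpha=0$, read $y^2/(2\alpha^2)$ as $0$ at $y=0$ and $\infty$ elsewhere.

**Theorem 2.** *Assume (A) and $k=N\mu_n+o(b)$. Then $(T_N-NE_nY)/b$ given $S_N=k$ satisfies the LDP with speed $v$ and rate $y^2/(2\alpha^2)$ if and only if*
$$\sup_{1/\theta\le r\le b}\ \theta^{-2}e^{M\theta r}\,P_n\big(|W|>r,\ X\le Mr\big)\to0\quad\text{for every }M>0.\tag{C}$$
*For a fixed law with $N=n$, $b_N$ nondecreasing and $b_N/N$ nonincreasing, (C) is equivalent to*
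$$\frac N{b_N^2}\log\Big(N\,P\big(|W|>b_N,\ X\le Mb_N\big)\Big)\to-\infty\quad\text{for every }M>0.\tag{C$'$}$$

Tilting $P_n$ by $e^{\tau_nX}$ does not change the conditional law, so non-central values of $k$ are handled by tilting first. Under the MDP hypotheses of [GKP], the tilted laws satisfy (A), $k=N\mu_n$ and $P_n(|W|>r)\le Ce^{-r/C}$. Hence (C) holds, and their MDP is a special case.

Condition (C) resembles the conditions in [L, MP]. The differences are that it involves $W$ instead of $Y$, and that it contains the restriction $X\le Mr$. Because of these differences, conditioning can create a Gaussian MDP (Section 6) and can also destroy one, even for bounded $Y$. The next theorem describes the second effect.

Put $g(r)=-\log(r^2P(X>r))$, which tends to infinity under (A). Consider the hypothesis

**(R)** $g$ is regularly varying with index $\gamma\in[0,1)$, and $-\log\big(r^2P(r<X\le\lambda r)\big)\sim g(r)$ for each $\lambda>1$.

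It covers regularly varying tails of index less than $-2$, and stretched exponential tails.

**Theorem 3.** *Take a fixed law satisfying (A) and (R), with $\alpha>0$ and $Ee^{u|Y|}<\infty$ for some $u>0$. Suppose that $(k-N\mu)/b\to a\in\mathbb R$ and $g(b)/v\to c\in[0,\infty]$. Put $h(0)=0$, $h(t)=ct^\gamma$ for $t>0$, and*
$$Q(t,y)=\frac{t^2}{2\sigma^2}+\frac{(y-\beta t)^2}{2\alpha^2},\qquad \Gamma(y)=\inf_{t\ge0}\{Q(a-t,y)+h(t)\}.$$
*Then $(T_N-NEY)/b$ given $S_N=k$ satisfies the LDP with speed $v$ and good rate function $\Gamma-\min\Gamma$.*

**Corollary 4.** *Let $L_N$ be the number of leaves of a Galton–Watson tree conditioned to have $N$ vertices. Suppose the offspring law has mean $1$, span $1$, variance $\sigma^2$, mass $p_0$ at $0$, and a regularly varying tail of index $-\kappa<-2$. Put $\alpha^2=p_0(1-p_0)-p_0^2/\sigma^2$, and suppose $(\kappa/2-1)N\log N/b^2\to c\in[0,\infty]$. Then $(L_N-Np_0)/b$ satisfies the LDP with speed $v$ and rate*
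$$\frac{y^2}{2\alpha^2}\quad(y\le0),\qquad\qquad \min\Big\{\frac{y^2}{2\alpha^2},\ c+\frac{y^2}{2p_0(1-p_0)}\Big\}\quad(y>0).$$

Here $\alpha^2$ is the variance in Kolchin's central limit theorem [K] (see also [T]). For $b\gg\sqrt{N\log N}$, both tails have quadratic rates, but with different variances.

To my knowledge these statements are new. The proofs build on classical ideas: entropy lower bounds by change of measure [DZ], truncation at the levels $1/\theta$ and $b$ [L, MP], and Nagaev's separation of large jumps from a Gaussian part [N].

## 2. Proof of Theorem 1

Write $J=F^*$ and $J_n=F_n^*$. We use the Fenchel–Moreau theorem: the biconjugate of a proper convex function on $\mathbb R$ is its lower semicontinuous envelope.

**Lemma 5.** *There are a finite set $A\subset\mathbb Z^d$ and constants $p,\rho,K>0$ such that the following hold under $P$, and under $P_n$ for large $n$.*

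(a) *$P_n(X=a,|Y|<K)\ge p$ for all $a\in A$.*

(b) *For large $m$, every $j\in\mathbb Z^d$ with $|j-mx|\le\rho m$ is a sum of $m$ elements of $A$.*

(c) *$\Lambda_n(s,u)-s\cdot x\ge\log p+\rho|s|-K|u|$.*

*Proof.* Choose a finite subset $A$ of the $P$-support whose differences generate $\mathbb Z^d$ and whose convex hull contains a ball $B(x,2\rho)$. Weak convergence gives (a). Since $\max_{a\in A}s\cdot(a-x)\ge\rho|s|$, (c) follows.

By mixing in a small multiple of the barycentre of $A$, every point of $B(x,\rho)$ can be written as a convex combination of $A$ with all weights at least some fixed $\eta>0$. Write $j/m=\sum\lambda_aa$ in this way. Then
$$(m,j)-\sum_a\lfloor m\lambda_a\rfloor(1,a)$$
is a bounded integer vector. The vectors $(1,a)$ generate $\mathbb Z^{d+1}$, so it is a combination of them with bounded integer coefficients. Adding these coefficients to $\lfloor m\lambda_a\rfloor\ge m\eta-1$ proves (b). ∎

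Let $\mathcal F$ be the set of continuous, compactly supported $f\ge0$ on $\mathbb Z^d\times\mathbb R$ with $Ef=1$ and $E[Xf]=x$. Put
$$\tilde J(y)=\inf\{E[f\log f]:f\in\mathcal F,\ E[Yf]=y\}.$$

**Lemma 6.** *We have $F=J^*$, and in particular $\inf J=-F(0)\in[0,\infty)$. Moreover $\inf_G\tilde J\le\inf_GJ$ for every open $G$.*

*Proof.* Take continuous, compactly supported functions $0\le\chi_L\uparrow1$ that equal $1$ on $A\times[-K,K]$. The function $\Lambda^L(s,u)=\log E[\chi_Le^{s\cdot X+uY}]$ is smooth and convex, and it satisfies (c). So $F^L(u)=\min_s\{\Lambda^L(s,u)-s\cdot x\}$ is finite and convex, and the minimum is attained at some $s_L$.

We claim that $F^L\uparrow F$. Clearly $F^L\le F$. If $\sup_LF^L(u)<\infty$, then $(s_L)$ is bounded by (c). Any limit point $s$ satisfies $\Lambda^{L_0}(s,u)-s\cdot x\le\sup_LF^L(u)$ for every $L_0$, and monotone convergence proves the claim. Thus $F$ is convex and lower semicontinuous, with $\log p\le F(0)\le0$. Hence $F=J^*$.

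The first-order condition at $s_L$ shows that $f=\chi_Le^{s_L\cdot X+uY-\Lambda^L(s_L,u)}$ belongs to $\mathcal F$. Since $\chi_L\le 1$,
$$E[f\log f]\le uE[Yf]-F^L(u).$$
So $\tilde J^*\ge F^L$ for all $L$, and therefore $\tilde J^{**}\le J$. The function $\tilde J$ is convex, nonnegative and proper. Thus $\tilde J^{**}$ is its lower semicontinuous envelope, which has the same infimum over each open set. ∎

**Lower bound.** Without assuming (i), we show that for every open $G$,
$$\liminf N^{-1}\log P_n(S_N=k,\ T_N/N\in G)\ge-\inf_GJ.\tag{1}$$

Take $f\in\mathcal F$ with $y=E[Yf]\in G$. Put $H=E[f\log f]\ge0$, $f_n=f/E_nf$ and $m=\lfloor\varepsilon N\rfloor$. Under the law $f_nP_n$, the variables $X,Y,\log f_n$ have bounded second moments, and their means tend to $x,y,H$. By Chebyshev's inequality, with probability tending to one, their averages over the first $N-m$ indices are within $o(1)$ of $x,y,H$. Changing measure, this event has $P_n$-probability at least $e^{-N(H+o(1))}$.

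On this event, $|k-S_{N-m}-mx|=o(N)$. By Lemma 5, with conditional probability at least $p^m$, the last $m$ pairs make $S_N=k$ and satisfy $|Y_i|<K$. Then $|T_N/N-y|\le\varepsilon(K+|y|)+o(1)$. Letting $\varepsilon\to0$ shows that the left side of (1) is at least $-H$. Lemma 6 now gives (1).

**(i) implies (ii).** Let $U$ consist of $0$ and the interior of $\{F<\infty\}$. For $u\in U$, choose $s_n$ with $\Lambda_n(s_n,u)-s_n\cdot x\le F(u)+o(1)$. The sequence $(s_n)$ is bounded by (c), so
$$E_n[e^{uT_N};S_N=k]\le e^{N\Lambda_n(s_n,u)-s_n\cdot k}\le e^{N(F(u)+o(1))}.\tag{2}$$
Taking $u=0$ in (2) and $G=\mathbb R$ in (1) gives $N^{-1}\log P_n(S_N=k)\to F(0)$.

Put $J_\pm(y)=\sup\{uy-F(u):u\in U,\ \pm u\ge0\}$. Convexity of $F$ gives $J=\max(J_+,J_-)$. By (2) and Markov's inequality,
$$\limsup N^{-1}\log P_n\big(S_N=k,\ \pm(T_N/N-y)\ge0\big)\le-J_\pm(y).\tag{3}$$

Let $D$ be closed and $\ell<\inf_DJ$. We claim that $P_n(S_N=k,T_N/N\in D)\le e^{-N(\ell-o(1))}$. If $\ell\le-F(0)$, this follows from (2) with $u=0$.

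Otherwise, consider the open sets $G_\pm=\{J_\pm>\ell\}$, which cover $D$. They are disjoint, because the concave function $u\mapsto uy-F(u)$ cannot exceed its value at $0$ on both sides of $0$. Neither equals $\mathbb R$, because $\inf J=-F(0)<\ell$. As $J_+$ is nondecreasing, the set $D\cap G_+=D\setminus G_-$ is closed and bounded below. If it is nonempty, apply (3) at its least element. Treat $D\cap G_-$ symmetrically. This proves the claim. Dividing by $P_n(S_N=k)$ gives (ii).

**(ii) implies (i).** For each large $n$, the $P_n$-support of $X$ contains $A$. So Lemma 6 and (1) apply to $P_n$ as a fixed law. Given an open set $G$, we can therefore choose $N_n\ge n$ so large that, with $k=\lfloor Nx\rfloor$ coordinatewise,
$$N^{-1}\log P_n(S_N=k,T_N/N\in G)\ge-\inf_GJ_n-1/n.$$
Then (ii) gives $\liminf_n\inf_GJ_n\ge\inf_{\bar G}J$. With $G=\mathbb R$, this is (i) at $u=0$. With small intervals, it gives, also along subsequences,
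$$y_n\to y\quad\Longrightarrow\quad\liminf J_n(y_n)\ge J(y).\tag{4}$$

Let $u>0$ be interior to $\{F<\infty\}$, and pick $u'>u$ with $F(u')<\infty$. The case $u<0$ is symmetric. Suppose (i) fails at $u$. Since $F_n=J_n^*$, along a subsequence there are $\varepsilon>0$ and points $y_n$ with
$$uy_n-J_n(y_n)\ge F(u)+\varepsilon.$$
These points are bounded below because $J_n\ge0$. By (4) they have no finite limit point. So $y_n\to\infty$.

Write $x=\sum_{a\in A}\lambda_aa$ as a convex combination, and put $z_n=\sum_a\lambda_aE_n[Y\mid X=a,|Y|<K]\in[-K,K]$. Jensen's inequality gives $\Lambda_n(s,w)\ge\log p+s\cdot x+wz_n$ for all $s,w$. Hence $J_n(z_n)\le-\log p$.

By concavity on $[z_n,y_n]$, there is a constant $C$ such that $uy-J_n(y)\ge-C$ for each fixed $y>K$ and all large $n$ in the subsequence. By (4), $u'y-F(u')\le J(y)\le uy+C$ for all $y>K$. This is impossible. ∎

## 3. Local estimates at the moderate scale

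Assume (A) from now on. Then $X^2+W^2$ is uniformly integrable under the laws $P_n$. Put $V_m=\sum_{i\le m}W_i$. The speed $v$ may be smaller than $\log N$, so all estimates must retain the factor $N^{-1/2}$.

**Lemma 7.** *Let $P_n'$ be laws of $(X,Y)$ under which $X$ converges weakly to its law under $P$. There is a constant $C$ such that, for large $n$, all $m\ge2$ and all $j\in\mathbb Z$:*

(a) *$P'_n(S_m=j)\le C/\sqrt m$.*

(b) *$P_n'\big(S_m=j,\ |\sum_{i\le m}(\zeta_i-E_n'\zeta)|\ge z\big)\le C\sqrt m\operatorname{Var}_n'(\zeta)/z^2$ for every square-integrable function $\zeta$ of $(X,Y)$ and every $z>0$.*

(c) *If $X^2$ is uniformly integrable, $m\to\infty$ and $j=mE_n'X$, then $\sqrt m\,P_n'(S_m=j)\to(2\pi\sigma^2)^{-1/2}$.*

*Proof.* Take a finite set $A$ whose differences generate $\mathbb Z$, with $P_n'(X=a)\ge p>0$ on $A$ for large $n$. For $|t|\le\pi$ and some $c_0>0$,
$$1-|E_n'e^{itX}|^2\ge p^2\sum_{a,a'\in A}\big(1-\cos((a-a')t)\big)\ge2c_0t^2.$$
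Thus $|E'_ne^{itX}|\le e^{-c_0t^2}$, and Fourier inversion gives (a). Fourier inversion, Lindeberg's theorem and dominated convergence give (c).

For (b), split the indices into two halves. One half must deviate by at least $z/2$. Apply Chebyshev's inequality to that half, and then apply (a) conditionally to the other half. ∎

**Lemma 8 (upper bound).** *Fix $s,u\in\mathbb R$. Put $Z=s(X-\mu_n)+uW$ and $\omega^2=s^2\sigma^2+u^2\alpha^2$. Let $B=B_n$ be events for $(X,Y)$ with $P_n(B)\to1$. Suppose that, for some constant $L>0$,*
$$E_n[e^{\theta Z};\,B,\ \theta Z>L]=o(\theta^2).\tag{5}$$
*If $m\sim N$, then uniformly in $j$ and $z$,*
$$P_n\Big(S_m=j,\ \sum_{i\le m}Z_i\ge zb,\ \text{all $m$ pairs lie in }B\Big)\le N^{-1/2}e^{-v(z-\omega^2/2-o(1))}.$$

*Proof.* For all real $t$,
$$e^t1_{t\le L}\le1+t+t^2/2+C_Lt^2\min(|t|,1).$$
By uniform integrability and (5),
$$\phi:=E_n[e^{\theta Z};B]\le1+\theta^2(\omega^2/2+o(1)).$$
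Also $e^{\theta Z}1_B\to1$ in probability, and by this bound on its mean the convergence holds in $L^1$. So $P_n'=\phi^{-1}e^{\theta Z}1_BP_n$ is within $o(1)$ of $P_n$ in total variation. The probability in question is at most $\phi^me^{-vz}P_n'(S_m=j)$. Apply Lemma 7(a). ∎

Since $X\ge0$, condition (5) always holds for $Z=\mu_n-X$, with $B$ the whole space.

**Lemma 9 (lower bound).** *Fix $\varepsilon>0$ and $w\in\mathbb R$, with $w=0$ if $\alpha=0$. Let $0\le N-m=o(b)$. Uniformly over integers $j=N\mu_n+tb$ with $t$ in a bounded set,*
$$P_n\Big(S_m=j,\ |V_m-wb|<\varepsilon b,\ \max_{i\le m}(X_i+|W_i|)\le1/\theta\Big)\ge N^{-1/2}e^{-v(q(t,w)+o(1))},$$
*where $q(t,w)=t^2/(2\sigma^2)+w^2/(2\alpha^2)$.*

*Proof.* By passing to subsequences, it suffices to treat the case $(j-N\mu_n)/b\to t$. Then $j/m=\mu_n+\theta(t+o(1))$.

Put $R=X+|W|$. By uniform integrability, we can choose $\delta_n\to0$ so slowly that $E_n[R^2;\theta R>\delta_n]=o(\delta_n^2)$. For $B=\{\theta R\le\delta_n\}$ this gives
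$$P_n(B^c)=o(\theta^2),\qquad E_n[R;B^c]=o(\theta),\qquad E_n[R^2;B^c]=o(1).$$
Under $P^B=P_n(\cdot\mid B)$, the pair $(X,W)$ therefore has mean $(\mu_n,0)+o(\theta)$, and its covariance matrix tends to $\operatorname{diag}(\sigma^2,\alpha^2)$.

Let $u=w/\alpha^2$, or $u=0$ if $\alpha=0$. Define
$$\zeta=s_n(X-E^BX)+u(W-E^BW),\qquad P_n'=(1+\theta\zeta)P^B.$$
Choose $s_n$ to solve the linear equation $E_n'X=j/m$. Then $s_n\to t/\sigma^2$, and $\theta\zeta\to0$ uniformly on $B$. So $P'_n$ is a probability law for large $n$, and all parts of Lemma 7 apply to it.

Put $\xi=\log(1+\theta\zeta)$. Using $(1+z)\log(1+z)=z+z^2(1/2+o(1))$ as $z\to0$, we get
$$E_n'W=\theta(w+o(1)),\quad \operatorname{Var}_n'W=O(1),\quad E_n'\xi=\theta^2(q(t,w)+o(1)),\quad\operatorname{Var}_n'\xi=O(\theta^2).$$
Fix $\eta>0$ and consider the event
$$\Big\{S_m=j,\quad|V_m-wb|<\varepsilon b,\quad\sum_{i\le m}\xi_i\le v(q(t,w)+\eta)\Big\}\cap B^m.$$
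By Lemma 7(b) and (c), its $P'_n$-probability is $m^{-1/2}\big((2\pi\sigma^2)^{-1/2}+o(1)+O(1/v)\big)$. Its $P_n$-probability is at least this quantity times $P_n(B)^me^{-v(q(t,w)+\eta)}$. Since $P_n(B)^m=e^{-o(v)}$ and $\eta$ is arbitrary, the lemma follows. ∎

To check (5), we use the following inequality. For a variable $R\ge0$, an event $D$ and $M>0$,
$$E_n[e^{M\theta R};\ \theta R>1,\ D]\le e^M\sup_{r\ge1/\theta}e^{(M+1)\theta r}P_n(r<R\le2r,\ D).\tag{6}$$
It follows by summing over the slices $l<\theta R\le l+1$, $l\ge1$, since $\sum_{l\ge1}e^{-l}<1$.

## 4. Proof of Theorem 2

On $\{S_N=k\}$ we have $T_N-NE_nY=V_N+o(b)$, with a deterministic error. So we may work with $V_N/b$. Lemmas 7(a) and 9 give
$$P_n(S_N=k)=N^{-1/2}e^{o(v)}.\tag{7}$$
Lemma 9 and (7) give the LDP lower bound, whether or not (C) holds.

**Sufficiency.** Assume (C). We first discard the event $\max_i|W_i|>b$. Fix $M$.

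By (C) at $r=b$ and Lemma 7(a), the probability that $S_N=k$ and some pair has $|W_i|>b$, $X_i\le Mb$ is $O(N^{-1/2}ve^{-Mv})$.

If $S_N=k$ and some $X_i>Mb$, then the sum of $\mu_n-X_l$ over the other indices is at least $(M-o(1))b$. We have $NP_n(X>Mb)=O(1/v)$. So Lemma 8 bounds the probability of this event by $N^{-1/2}e^{-v(M-\sigma^2/2-o(1))}$.

As $M$ is arbitrary,
$$v^{-1}\log P_n\big(\max_i|W_i|>b\ \big|\ S_N=k\big)\to-\infty.\tag{8}$$

Now fix $u,\eta>0$ and take
$$Z=uW-\eta(X-\mu_n),\qquad B=\{|W|\le b\}.$$
The small negative tilt in $X$ suppresses the pairs that (C) does not control. Indeed, for large $n$, the inequality $\theta Z>u+1$ forces both $\theta|W|>1$ and $X\le(u/\eta)|W|$. Also $\theta Z\le u\theta|W|+1$. By (6),
$$E_n[e^{\theta Z};B,\theta Z>u+1]\le e^{u+1}\sup_{1/\theta\le r\le b}e^{(u+1)\theta r}P_n\big(|W|>r,\ X\le2ur/\eta\big).$$
This is $o(\theta^2)$ by (C), so Lemma 8 applies.

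Let $y>0$. On $\{S_N=k,V_N\ge yb\}$ we have $\sum_iZ_i\ge(uy-o(1))b$. Lemma 8, (7) and (8) give
$$\limsup v^{-1}\log P_n(V_N\ge yb\mid S_N=k)\le-uy+\tfrac12u^2\alpha^2+\tfrac12\eta^2\sigma^2.$$
Letting $\eta\to0$ and optimizing over $u$ gives $-y^2/(2\alpha^2)$. The lower tail is symmetric. The two tail bounds imply the upper bound for all closed sets.

**Necessity.** Suppose (C) fails. Pass to a subsequence, and replace $Y$ by $-Y$ if necessary. Then there are $M>0$, $\varepsilon\in(0,1)$ and $r=r_n\in[1/\theta,b]$ such that the event $D=\{W>r,X\le Mr\}$ satisfies
$$P_n(D)\ge\varepsilon\theta^2e^{-M\theta r}.$$
Put $i=\lceil b/r\rceil$. Then $b\le ir\le2b$ and $i\le2v=o(b)$. Hence
$$\binom NiP_n(D)^i\ge\Big(\frac{NP_n(D)}i\Big)^i\ge(\varepsilon/2)^{2v}e^{-2Mv}.$$

Choose $i$ indices and require their pairs to lie in $D$. These pairs contribute more than $b$ to $V_N$, and between $0$ and $2Mb$ to $S_N$. Conditionally on them, apply Lemma 9 with tolerance $1/2$ to the other $N-i$ pairs, choosing $j$ so that $S_N=k$. Those other pairs have $|W|\le1/\theta\le r$, so they lie outside $D$. Different choices of the $i$ indices therefore give disjoint events. With (7), we obtain
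$$\liminf v^{-1}\log P_n\big(V_N\ge(w+\tfrac12)b\ \big|\ S_N=k\big)\ge-C-\frac{w^2}{2\alpha^2},$$
where $C<\infty$ does not depend on $w$.

If $\alpha>0$, the LDP would force $(w+\frac12)^2\le2\alpha^2C+w^2$ for all $w>0$, which is false. If $\alpha=0$, the choice $w=0$ already contradicts the LDP.

**Equivalence of (C) and (C′).** Taking $r=b$ in (C), with arbitrarily large constants, gives (C′).

Conversely, assume (C′), and write $v_m=b_m^2/m$. For $r\in[1/\theta,b_N]$, let $m\le N$ be maximal with $b_m\le r$. The monotonicity assumptions give $r\le2b_m$ and $\theta r\le2v_m$. In particular, $m\to\infty$ uniformly in $r$. Also $\theta^{-2}\le r^2\le4mv_m$. The expression in (C) is therefore at most
$$4v_me^{2Mv_m}\,mP(|W|>b_m,\ X\le2Mb_m).$$
This tends to $0$ by (C′). ∎

## 5. Proof of Theorem 3 and Corollary 4

Write $\bar Y=Y-EY$ and $\bar T=T_N-NEY$. The function $Q$ is the Legendre transform of $(s,u)\mapsto\frac12\operatorname{Var}(sX+uY)$. Thus
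$$(s,u)=\nabla Q(t,y)\quad\Longrightarrow\quad st+uy-\tfrac12\operatorname{Var}(sX+uY)=Q(t,y).\tag{9}$$
Every $Z=s(X-\mu)+u\bar Y$ has the form required in Lemma 8, with $\omega^2=\operatorname{Var}Z$. The exponential moment of $Y$ gives, for every $M$,
$$E[e^{M\theta|\bar Y|};\theta|\bar Y|>1]=o(\theta^2).\tag{10}$$
By (R), for $t>0$ and $\lambda\in(1,\infty]$,
$$v^{-1}\log\big(NP(tb<X\le\lambda tb)\big)\to-h(t).\tag{11}$$

We prove the LDP bounds, with rate $\Gamma$, for the finite measures
$$\nu_n=\sqrt N\,P(S_N=k,\ \bar T/b\in\cdot\,).$$
Dividing by their total masses then proves the theorem. The function $(t,y)\mapsto Q(a-t,y)+h(t)$ has compact level sets, so $\Gamma$ does too. Lemma 8 with $Z=\pm\bar Y$, which is allowed by (10), gives exponential tightness. It remains to prove the local bounds at each $y$.

**Lower bound.** Fix $t\ge0$ with $h(t)<\infty$, and put $w=y-\beta(a-t)$. If $t=0$, Lemma 9 directly gives the lower bound with cost $Q(a,y)$.

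If $t>0$, let
$$D=\{tb<X\le(t+\varepsilon)b,\ |\bar Y|\le\varepsilon b\}.$$
Since $P(|\bar Y|>\varepsilon b)$ is exponentially small in $b$, and $v+\log N=o(b)$, (11) gives $NP(D)=e^{-v(h(t)+o(1))}$. Put one pair in $D$ and apply Lemma 9 to the others. The $N$ resulting events are disjoint because $tb>1/\theta$ for large $n$. On them, $\bar T/b=y+O(\varepsilon)+o(1)$. Their total probability is at least
$$N^{-1/2}e^{-v(h(t)+Q(a-t,y)+O(\varepsilon)+o(1))}.$$
Let $\varepsilon\to0$ and optimize over $t$.

**Upper bound when $c=0$.** Let $t\ge0$ minimize $Q(a-t,y)$, and put $(s,u)=\nabla Q(a-t,y)$. The optimality conditions are $s\le0$ and $st=0$. Since $s\le0$ and $X\ge0$, (10) shows that $Z=s(X-\mu)+u\bar Y$ satisfies (5) with $B$ the whole space. Lemma 8 and (9) give
$$\limsup v^{-1}\log\nu_n([y-\varepsilon,y+\varepsilon])\le-\Gamma(y)+|u|\varepsilon.$$

**Upper bound when $0<c\le\infty$.** Fix $\ell>0$ and put $t_0=\ell+|a|+\sigma^2/2$. For $t\in[0,t_0]$, let
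$$(s_t,u_t)=\nabla Q(a-t,y),\qquad Z^t=s_t(X-\mu)+u_t\bar Y.$$
Let $M\ge1$ bound all the $|s_t|$ and $|u_t|$.

*Step 1: truncation.* Potter's bound [BGT, Theorem 1.5.6] says that if $f$ is regularly varying with index $\rho$, and $\eta>0$, then $f(b)/f(r)\le2(b/r)^{\rho+\eta}$ whenever $b\ge r$ and $r$ is large. Apply it to $g(r)/r$. For $\delta<1$, $1/\theta\le r\le\delta b$ and large $n$,
$$\frac{g(r)}r\ge\frac12\,\delta^{-(1-\gamma)/2}\,\theta\,\frac{g(b)}v.$$
Since $c>0$, we can fix $\delta$ so that $g(r)\ge(4M+2)\theta r$ throughout this range. There,
$$e^{(2M+1)\theta r}P(X>r)\le\theta^2e^{-g(r)/2}=o(\theta^2)$$
uniformly. By (6), $E[e^{2M\theta X};1/\theta<X\le\delta b]=o(\theta^2)$. For large $n$ we have $\theta Z^t\le2M\theta\max(X,|\bar Y|)+1$. Together with (10), this shows that every $Z^t$ satisfies (5) with $B=\{X\le\delta b\}$ and $L=2M+1$.

*Step 2: large jumps.* Call an index $l$ *large* if $X_l>\delta b$. Choose $i_0$ with $i_0h(\delta)>\ell$. By (11) and Lemma 7(a), the event that $S_N=k$ and at least $i_0$ indices are large has probability $O(N^{-1/2}e^{-\ell v})$. For fixed $\varepsilon>0$, the same bound holds for the event $\max_l|\bar Y_l|>\varepsilon b/i_0$. We discard both events.

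For fixed $0\le i<i_0$ and $t\ge0$, we claim that
$$\limsup v^{-1}\log\Big(N^iP\big(X_1,\dots,X_i>\delta b,\ S_i\ge tb\big)\Big)\le-h(t).\tag{12}$$
This is immediate if $t=0$ or $i=0$. Otherwise fix $\lambda\in(0,1)$. The set $\{z\in[\delta,\infty)^i:\sum z_l\ge t\}$ is covered by finitely many orthants $\prod_l(t_l,\infty)$ with $t_l>0$ and $\sum t_l\ge\lambda t$. To see this, cap the coordinates at $t+\delta$ and use compactness. By (11), each orthant has cost $\sum h(t_l)$. This is at least $h(\lambda t)$, because $h$ is nondecreasing and subadditive. Letting $\lambda\uparrow1$ proves (12).

*Step 3: the other summands.* Work on $\{S_N=k,\ |\bar T-yb|\le\varepsilon b\}$. Suppose exactly $i<i_0$ indices are large, and let $R$ be the sum of their $X$-values. Condition on the large pairs.

If $R\ge t_0b$, the sum of $\mu-X_l$ over the other indices is at least $(t_0-a-o(1))b$. By Lemma 8 and (12) with $t=0$, this case has probability at most $N^{-1/2}e^{-v(\ell-o(1))}$.

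Otherwise $R/b\in[t,t+\varepsilon)$ for some $t\in\varepsilon\mathbb Z\cap[0,t_0)$. The other pairs lie in $B$, and their $Z^t$-values sum to at least
$$\big(s_t(a-t)+u_ty-3M\varepsilon-o(1)\big)b.$$
By Lemma 8, (9), (12) and the inequality $Q(a-t,y)+h(t)\ge\Gamma(y)$, this case has probability at most $N^{-1/2}e^{-v(\Gamma(y)-3M\varepsilon-o(1))}$.

There are finitely many pairs $(i,t)$. Hence
$$\limsup v^{-1}\log\nu_n([y-\varepsilon,y+\varepsilon])\le-\min\{\ell,\ \Gamma(y)-3M\varepsilon\}.$$
Let $\varepsilon\to0$ and then $\ell\to\infty$. ∎

**Proof of Corollary 4.** By the cycle lemma, $L_N$ has the law of $T_N$ given $S_N=N-1$, where $X$ has the offspring law and $Y=1_{X=0}$ (see [T, Section 3]). Here $a=0$ and $\beta=-p_0/\sigma^2<0$. Also $\alpha>0$, since $Y$ is not an affine function of the unbounded variable $X$.

Hypothesis (R) holds with $\gamma=0$ and $g(r)\sim(\kappa-2)\log r$. Since $2\log b=\log N+\log v$, we have $g(b)/v\to c$. Therefore
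$$\Gamma(y)=\min\Big\{Q(0,y),\ c+\inf_{s<0}Q(s,y)\Big\}.$$
The unconstrained minimum of $Q(\cdot,y)$ is $y^2/(2\operatorname{Var}Y)$, attained at $s=\beta\sigma^2y/\operatorname{Var}Y$. This point is negative exactly when $y>0$. For $y\le0$, the infimum over $s<0$ is $Q(0,y)$. ∎

## 6. Examples and sharpness

**Conditioning can create an MDP.** Let $X\ge0$ have span $1$, finite variance and a power tail. Let $Y=\pm\sqrt X$, with an independent fair sign. Then $W=Y$, and the event in (C) is $\{r^2<X\le Mr\}$, which is empty for $r>M$. So the conditional Gaussian MDP holds at every moderate scale. Without conditioning it fails for $b\gg\sqrt{N\log N}$, since $P(T_N>b)\ge\frac12P(Y>b)$. Corollary 4 shows the opposite effect.

**Hashing with linear probing.** Take load factors tending to a limit in $(0,1)$. In the block representation used in [KLP2], $k=N\mu_n$, the block length $X$ has uniformly exponential tails, and the displacement satisfies $0\le Y\le X^2$. Hence $P_n(|W|>r)\le Ce^{-\sqrt r/C}$, and (C) holds if $\theta\sqrt b\to0$.

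The joint tail estimate in [KLP2] gives $P_n(X=l,Y\ge l^2/4)\ge e^{-Cl}$ as $n,l\to\infty$. Taking $l=\lceil3\sqrt b\rceil$ and $r=b$ shows that (C) forces $v=o(\sqrt b)$. So the Gaussian MDP holds exactly when $b=o(N^{2/3})$. This extends the threshold found in [KLP2] from powers of $N$ to all scales. Their non-Gaussian results at larger scales are not recovered here.

**The array hypothesis in [GKP].** The arXiv version of their LDP asks for convergence of the Fourier–Laplace transforms only for $s$ near the saddle point at $u=0$. This is not enough, because the saddle point moves with $u$.

Let $X$ be Poisson with mean $1$ under $P$, and let $Y=1_{X=0}$. Take $N=k=n$ and $m=\lceil\sqrt n\rceil$. Under $P_n$, replace $X$ by $m$ with probability $e^{-2m}$. The transforms $E_ne^{(s+it)X+uY}$ converge uniformly in $t$, for all $|s|\le1$ and all $u$, and the other hypotheses hold too.

Consider a configuration with $\lfloor n/m\rfloor$ values equal to $m$, fewer than $m$ ones bringing the sum to $n$, and zeros elsewhere. It has probability at least $e^{-3n-o(n)}$, and $T_n/n\to1$ on it. On the other hand, $\Lambda(s,e^s)\le e^s$, so $I(y)\ge s-(1-y)e^s$. Thus $I\ge4$ on $[1-e^{-5},\infty)$, and the LDP upper bound fails. Condition (i) of Theorem 1 is the correct replacement.

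**The remaining restrictions in Theorem 1.** The point $x$ cannot be allowed on the boundary. Take $X$ geometric on $\{0,1,\dots\}$, $Y=X^2$ and $x=0$. For $k=0$ we have $T_N=0$. For $k=\lfloor\sqrt N\rfloor$, the event $T_N=k^2\sim N$ has conditional probability at least $N^{-k}=e^{-o(N)}$. So no rate function depending only on $x$ exists.

Nor can $Y$ have arbitrary dimension. If $Y$ is independent of $X$, the statement reduces to Cramér's theorem, whose upper bound for closed sets can fail in $\mathbb R^3$ [D].
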